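\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\xx}{\mathbf x}
\newcommand{\rr}{\mathbf r}
\newcommand{\TT}{\mathcal T}

\begin{document}
\title[Dirichlet functions for unconventional heights]{Dirichlet functions and exceptional sets for unconventional heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishman and Simmons decided which Hardy $L$-functions $\psi$ can appear in Dirichlet's theorem when the height of a rational point is the largest denominator of its coordinates. We decide this for every $\psi$ such that $\log\psi(q)/\log q$ is monotonic. The criterion is the oscillation of a nonlinear differential equation; the earlier criterion is false in this generality. We also compute the Hausdorff dimension of the set of points with any prescribed finite exponent of irrationality, and answer the dimension part of the Jarn\'ik--Schmidt question of Fishman and Simmons. These results are proved for the $k$th largest denominator, for every $k$. Finally, for the largest denominator in dimension at least three, we show that an optimal decreasing Dirichlet function exists, and that the decreasing Dirichlet functions do not form a Borel set.
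\end{abstract}
\maketitle

Fix integers $1\le k\le d$. For a point $\rr=(p_1/q_1,\ldots,p_d/q_d)\in\Q^d$ with coordinates in lowest terms, let
\[
H_k(\rr)=\text{the $k$th largest of }q_1,\ldots,q_d .
\]
The two extreme cases $H_1=H_{\max}$ and $H_d=H_{\min}$ were introduced by Fishman and Simmons \cite{FS}. They showed that the best exponent in Dirichlet's theorem is $2$ for $H_{\min}$ and $d(d-1)^{-(d-1)/d}$ for $H_{\max}$. Their main result \cite[Theorems 1.3, 1.4 and Proposition 6.1]{FS} concerns $H_{\max}$ with $d\ge3$. It identifies the Dirichlet functions inside any Hardy field which contains $\exp$ and $\log$ and is closed under composition, and shows that none of them is optimal. Later Hussain \cite{Hussain} showed that almost every point has exponent $2$ for these two heights, and proved Jarn\'ik--Besicovitch theorems for the exponents above $2$. This leaves out the points with exponent below $2$, which are the ones responsible for the unusual behavior of $H_{\max}$.

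In this paper we replace the Hardy field hypothesis by monotonicity of the exponent, measure the sets of points with exponent below $2$, and show that no comparable criterion exists for arbitrary decreasing functions.

{\bf Convention 1.} We write $\psi_\omega(q)=q^{-\omega}$, $\ell=d-k$, and $u_+=\max(u,0)$. The norm is the max norm, and $\dim$ is Hausdorff dimension.

{\bf Convention 2.} Monotonicity is meant in the weak sense. The notation $A\lesssim B$ means $A=O(B)$. Implied constants may depend on the point and the function under consideration.

\section{Main results}

We use the terminology of \cite{FS,FSU}.

\begin{definition*}
For $\psi:\N\to(0,\infty)$ and $\xx\in\R^d\setminus\Q^d$, put
\[
C_\psi(\xx)=\liminf_{\Q^d\ni\rr\to\xx}\frac{\|\xx-\rr\|}{\psi(H_k(\rr))},
\qquad
\omega(\xx)=\sup\{\omega:C_{\psi_\omega}(\xx)<\infty\},
\]
and let $\omega_d(H_k)=\inf_\xx\omega(\xx)$. The function $\psi$ is \emph{Dirichlet} if $C_\psi$ is finite everywhere, and \emph{uniformly Dirichlet} if $C_\psi$ is bounded. It is \emph{optimally Dirichlet} if it is Dirichlet and $C_\psi\not\equiv0$.
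\end{definition*}

\subsection{Exponents of irrationality}
When $k<d/2$, let
\[
\gamma=(\ell/k)^{1/d}>1,\qquad
\alpha=\gamma^k+\gamma^{-\ell}=\frac{d}{k^{k/d}\ell^{\ell/d}}<2 .
\]
Thus $\alpha$ is the minimum of $\lambda^k+\lambda^{-\ell}$ over $\lambda>0$, and it is attained only at $\gamma$.

\begin{theorem}\label{thmexp}
If $k<d/2$, then $\omega_d(H_k)=\alpha$. If $k\ge d/2$, then $\omega_d(H_k)=2$, and $\psi_2$ is optimally Dirichlet with $C_{\psi_2}\le1$.
\end{theorem}

The cases $k=1$ and $k=d$ are due to \cite{FS}, apart from the constant $1$. Our next theorem says how many points have each exponent. For $k<d/2$ and $\alpha\le\omega<2$, call $\lambda>0$ \emph{admissible} if $\lambda^k+\lambda^{-\ell}\le\omega$. The admissible numbers form a compact subinterval of $(1,\infty)$. Put
\begin{equation}\label{cdef}
\eta=2\Big(1-\frac{\lambda^k}{\omega}\Big),\qquad
c(\omega,\lambda)=\sum_{j\in\Z}\big(\min(1,\lambda^j)-\eta\lambda^j\big)_+ ,
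\end{equation}
\[
\delta(\omega)=d-\min_{\lambda\text{ admissible}}c(\omega,\lambda).
\]
Here $0<\eta<1$, so $c(\omega,\lambda)$ is a geometric series plus finitely many terms.

\begin{theorem}\label{thmdim}
For $\omega_d(H_k)\le\omega<\infty$,
\[
\dim\{\xx:\omega(\xx)=\omega\}=
\begin{cases}
\delta(\omega)&\text{if }\omega<2,\\
k-1+2(\ell+1)/\omega&\text{if }\omega\ge2 .
\end{cases}
\]
If $\omega<2$, the set $\{\xx:\omega(\xx)\le\omega\}$ also has dimension $\delta(\omega)$.
\end{theorem}

For example, for $H_{\max}$ on $\R^3$ the points with the least possible exponent form a set of dimension $(4+2^{1/3}-2^{2/3})/3=1.224\ldots$. The second line of the formula is the easy one, and for $k\in\{1,d\}$ it is essentially contained in \cite{Hussain}.

\subsection{More precise results}
If $k\ge d/2$, Theorem \ref{thmexp} already gives an optimal Dirichlet function. For $k<d/2$, put
\[
\mu=\log\gamma,\qquad \kappa=\tfrac12\alpha k\ell\mu^2 .
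\]
We call a differential equation \emph{nonoscillatory} if it has a positive solution on some half-line $[t_0,\infty)$, and \emph{oscillatory} otherwise.

\begin{theorem}\label{thmmain}
Suppose that $k<d/2$. Let $f:\R\to[0,\infty)$ be continuous and decreasing with $f(t)\to0$ as $t\to\infty$, and let
\begin{equation}\label{psif}
\psi(q)=q^{-\alpha+\kappa f(\log\log q)}\qquad(q\text{ large}).
\end{equation}
Consider the equation
\begin{equation}\label{ode}
y''(t)+f\big(t+\log y(t)\big)\,y(t)=0 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{ode} is oscillatory, then $C_\psi\equiv0$.
\item[(ii)] If \eqref{ode} is nonoscillatory, then $\psi$ is not Dirichlet, and the set $\{C_\psi=\infty\}$ has dimension $\delta(\alpha)$.
\end{itemize}
\end{theorem}

\begin{remark*}
This settles every $\psi$ for which $\log\psi(q)/\log q$ is eventually monotonic. If the limit of this ratio exceeds $-\alpha$, then $C_\psi\equiv0$ by Theorem \ref{thmexp}. If $\psi\le\psi_\alpha$ eventually, then $\psi$ is not Dirichlet, by the case $f=0$. Otherwise the ratio decreases to $-\alpha$, and interpolation puts $\psi$ in the form \eqref{psif}. In particular, no such $\psi$ is optimally Dirichlet.
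\end{remark*}

The criterion of \cite{FS} is stated in terms of \emph{recursive integrability}, that is, the existence of a nonnegative solution of $-g'=g^2+f$ on a half-line. Through $g=y'/y$, this is nonoscillation of the linear equation
\begin{equation}\label{linear}
y''(t)+f(t)y(t)=0 .
\end{equation}

\begin{proposition}\label{proplinear}
Let $f$ be as in Theorem \ref{thmmain}.
\begin{itemize}
\item[(i)] If $\liminf t^2f(t)>0$, or if $f(t)\le1/(4t^2)$ eventually, then \eqref{ode} is oscillatory if and only if \eqref{linear} is.
\item[(ii)] There exists $f$ for which \eqref{linear} is oscillatory and \eqref{ode} is not.
\end{itemize}
\end{proposition}

Part (i) applies to every $f$ in a Hardy field containing the identity function. Thus we recover the criterion of \cite{FS}. Moreover, the scale of iterated logarithms in \cite[Theorem 1.4]{FS} is valid for all $k<d/2$, with exponent $\alpha$ and coefficient $\kappa/4$. For instance, $q^{-\alpha+C/\log^2\log q}$ is Dirichlet exactly when $C>\kappa/4$. Part (ii) shows that recursive integrability can give the wrong answer outside Hardy fields.

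We can now answer the dimension part of the third question in \cite[\S7]{FS} for the heights $H_k$. Recall that a Hardy $L$-function is one built from the identity and constants by arithmetic operations, $\exp$ and $\log$.

\begin{corollary}\label{corJS}
Let $\psi$ be a positive Hardy $L$-function, let $\omega=-\lim\log\psi(q)/\log q$, and let $S=\{C_\psi>0\}$. If $q^2\psi(q)$ is bounded, then $\dim S=d$. Otherwise:
\begin{itemize}
\item[(i)] $S$ is empty if $k\ge d/2$, or if $\omega<\alpha$, or if $\psi$ is as in Theorem \ref{thmmain}(i).
\item[(ii)] In the remaining cases, $\dim S=\delta(\omega)$ if $\omega<2$, and $\dim S=d-k$ if $\omega=2$.
\end{itemize}
\end{corollary}

One would like a version of Theorem \ref{thmmain} for all decreasing $\psi$. Our last theorem shows that both the dichotomy and the existence of a criterion break down.

\begin{theorem}\label{thmwild}
\begin{itemize}
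\item[(i)] If $k<d/2$, then the decreasing function
\[
\psi_*(q)=\exp\big(-\alpha\gamma^{\lfloor\log_\gamma\log q\rfloor}\big)\qquad(q\ge2)
\]
is optimally Dirichlet, and $C_{\psi_*}\le1$.
\item[(ii)] For $H_{\max}$ and $d\ge3$, the decreasing Dirichlet functions do not form a Borel subset of $(0,\infty)^\N$.
\end{itemize}
\end{theorem}

Any test built from the values of $\psi$ by countably many sums, limits and comparisons defines a Borel set, so (ii) excludes all such tests. Optimal Dirichlet functions with jumps were constructed on the real line in \cite[\S2]{FSU}.

\subsection{Techniques}
As in \cite{FS}, we encode a point by the logarithms of the denominators of the convergents of its coordinates. The idea of constructing examples in which the coordinates take turns cyclically, with geometric growth, also comes from that paper. Our main new step is to pass to partial sums. These satisfy the single inequality \eqref{key}, whatever the order in which the coordinates take turns.

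Summation also makes the dimension problem convex. The fixed point argument familiar from Perron--Frobenius theory then reduces it to geometric progressions. The two dimension lemmas in \S\ref{subsecdim} are elementary estimates in the spirit of Cheung's work on products \cite{Cheung} and of the variational principle of \cite{DFSU}.

The substitution $u=e^ty$, $s=e^{2t}$ turns \eqref{ode} into $4s^2u_{ss}+(1+f(\log u))u=0$. The oscillation of such nonlinear Euler equations has been studied in \cite{SH,SK}. We prove the facts that we need directly.

\subsection{Summary of the paper}
Section \ref{secprelim} collects the lemmas on continued fractions and dimension. Theorems \ref{thmexp} and \ref{thmdim} are proved in Section \ref{secdim}. Section \ref{secode} treats equation \eqref{ode} and proves Proposition \ref{proplinear}. Theorem \ref{thmmain} and Corollary \ref{corJS} are proved in Section \ref{secmain}, and Theorem \ref{thmwild} in Section \ref{secwild}. Section \ref{secopen} lists some questions.

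\section{Preliminaries}\label{secprelim}

\subsection{Lemmas concerning continued fractions}
Let $x\in\R$ have convergents $p_n/q_n$. A \emph{gap} of $x$ is a nonempty interval $[\log q_n,\log q_{n+1})$. For $t\ge0$ let
\[
L_x(t)=-\log\min\{|x-p/q|:1\le q\le e^t\}.
\]
If $L_x(t)<\infty$, then $t$ lies in a gap of $x$.

\begin{lemma}\label{lemgap}
If $[a,b)$ is a gap of $x$, then $L_x(t)\ge a+b$ for $t\ge a$, and $L_x(t)\le a+b+\log2$ for $t\le b-\log2$.
\end{lemma}
\begin{proof}
We have $1/(2q_nq_{n+1})\le|x-p_n/q_n|\le1/(q_nq_{n+1})$; see \cite{Khinchin}. Any other fraction with denominator $q\le q_{n+1}/2$ is at distance at least $1/(qq_n)-1/(q_nq_{n+1})\ge1/(q_nq_{n+1})$ from $x$.
\end{proof}

For $\xx\in\R^d\setminus\Q^d$, let $L(t)=L_\xx(t)$ be the $k$th smallest of the numbers $L_{x_i}(t)$. The condition $H_k(\rr)\le e^t$ leaves $k-1$ denominators unrestricted, so
\[
e^{-L(t)}=\inf\{\|\xx-\rr\|:H_k(\rr)\le e^t\}.
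\]
If $\psi(q)=e^{-\Psi(\log q)}$ with $\Psi$ eventually increasing, it follows that
\begin{equation}\label{dictionary}
\log C_\psi(\xx)=\liminf_{t\to\infty}\big(\Psi(t)-L(t)\big),\qquad
\omega(\xx)=\limsup_{t\to\infty}L(t)/t .
\end{equation}
Indeed, if fewer than $k$ coordinates are irrational, then $C_\psi(\xx)=0$ and $L=\infty$ eventually. Otherwise $L$ is finite and $\rr\to\xx$ forces $H_k(\rr)\to\infty$. One inequality then follows by taking $t=\log H_k(\rr)$, and the other by taking near minimizers in the infimum above and using the monotonicity of $\Psi$.

\subsection{Chains}
A \emph{gap of $\xx$} is a gap of some $x_i$, labelled by $i$. Each real number lies in at most $d$ gaps of $\xx$. For $G=[a,b)$ write $m(G)=a+b$.

\begin{lemma}\label{lemchain}
Suppose that $L$ is finite everywhere. There are distinct gaps $G_1,G_2,\ldots$ of $\xx$ whose right endpoints, when arranged as $b_1\le b_2\le\cdots$, satisfy
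\begin{equation}\label{chain}
b_n\in G_{n+k},\qquad m(G_{n+k})\le L(b_n).
\end{equation}
The sums $B_n=b_1+\cdots+b_n$ satisfy
\begin{equation}\label{key}
B_{n+k}+B_{n-\ell}\le\sum_{j\le n}L(b_j)+O(1).
\end{equation}
\end{lemma}

We call $(G_n)$ a \emph{chain} for $\xx$. When $k=1$, the right endpoint of $G_n$ is $b_n$.

\begin{proof}
Choose any distinct gaps $G_1,\ldots,G_k$ and call them active. At step $n$, retire an active gap with least right endpoint, and call this endpoint $b_n$. By Lemma \ref{lemgap}, at least $k$ gaps $G$ contain $b_n$ and satisfy $m(G)\le L(b_n)$. No retired gap contains $b_n$, and only $k-1$ gaps are now active. So one of these gaps is new; call it $G_{n+k}$ and make it active. The sequence $(b_n)$ increases. It tends to infinity because a bounded interval contains only finitely many gaps. Hence every chosen gap is eventually retired, and \eqref{chain} holds.

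The right endpoints of $G_1,\ldots,G_{n+k}$ have sum at least $B_{n+k}$. Among these gaps, all but at most $d$ are followed by another one with the same label. The left endpoint of the next such gap is at least the right endpoint of the earlier one. So the left endpoints have sum at least $B_{n+k-d}=B_{n-\ell}$. Summing \eqref{chain} gives \eqref{key}.
\end{proof}

\subsection{Lemmas concerning Hausdorff dimension}\label{subsecdim}
A \emph{system} is a family of intervals $[a,b)\subset[0,\infty)$ with labels in $\{1,\ldots,d\}$, such that intervals with the same label are disjoint and only finitely many intervals have length below any given bound. Only $o(T)$ intervals of a system have $a\le T$. Put
\[
F(T)=\sum_{[a,b)}\big(\min(T,a+b)-2a\big)_+ ,
\]
and call $\limsup_{T\to\infty}F(T)/T$ the \emph{cost} of the system. The function $F$ is $d$-Lipschitz, so the cost is at most $d$.

\begin{lemma}\label{lemupper}
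Let $c\le d$. The set of points having a system of gaps of cost at least $c$ has dimension at most $d-c$.
\end{lemma}
\begin{proof}
We work in a unit cube and fix a small $\epsilon>0$. Given such a point $\xx$ and an integer $T$, replace each gap $[a,b)$ of its system by the labelled pair
\[
u=\lceil2a\rceil,\qquad v=\lfloor\min(T,a+b)\rfloor,
\]
and keep the pairs with $u<v$. Call the result a pattern. For each label the intervals $[u,v)$ are disjoint. For infinitely many $T$, the pattern has at most $\epsilon T$ pairs and $\sum(v-u)\ge(c-\epsilon)T$. The number of possible patterns with these properties is $\exp O(\epsilon\log(1/\epsilon)T)$.

If $(u,v)$ has label $i$, then $x_i$ is within $e^{-v}$ of a fraction with denominator at most $e^{u/2}$. These fractions are $e^{-u}$-separated. So refining a cover of the possible values of $x_i$ from scale $e^{-u}$ to scale $e^{-v}$ multiplies its size by at most an absolute constant. At the other scales we simply subdivide. Thus the points with a given pattern are covered by $\exp((d-c+O(\epsilon))T)$ cubes of side $e^{-T}$. Summing over patterns and over large $T$ bounds the dimension by $d-c+O(\epsilon\log(1/\epsilon))$.
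\end{proof}

A point $\xx$ with irrational coordinates \emph{realizes} a system if the following holds for some $C$. To all but finitely many $[a,b)$ in the system there corresponds a gap $[a',b')$ of $\xx$ with the same label and with
\[
a\le a'\le a+C,\qquad b+\log2\le b'\le b+C,
\]
and all the other gaps of $\xx$ have length at most $C$.

\begin{lemma}\label{lemlower}
The points realizing a system of cost $c$ form a nonempty set of dimension at least $d-c$.
\end{lemma}
\begin{proof}
Fix an integer $N\ge5$ and discard the intervals of length less than $\log(N+1)$. We choose the partial quotients of $x_i\in(0,1)$ one at a time, treating the intervals with label $i$ from left to right. Let $q$ be the current denominator and $[a,b)$ the first untreated interval.
\begin{itemize}
\item If $q<e^a$, or if no interval remains, choose any partial quotient in $[1,N]$. This is a \emph{free step}.
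\item Otherwise choose any partial quotient in $[A,2A)$, where $A=\lceil2e^b/q\rceil$, and regard $[a,b)$ as treated. This is a \emph{forced step}.
\end{itemize}
By induction, a forced step begins with $e^a\le q\le(N+1)e^a\le e^b$ and ends with a denominator in $[2e^b,6e^b]$. So every resulting point realizes the system.

Define a probability measure $\nu_i$ by dividing the mass of each cylinder among its permitted subcylinders in proportion to length. A cylinder with last denominators $q'\le q$ has length $1/(q(q+q'))$. The part where the next partial quotient is at least $A$ has relative length $(q+q')/(Aq+q')$. Hence a free step multiplies the ratio of mass to length by at most $1+O(1/N)$, and a forced step multiplies it by at most $6A\le18e^{b-a}$.

Let $F_i$ be the contribution of label $i$ to $F$. We claim that every interval $J$ of length $e^{-T}$ satisfies
\[
\nu_i(J)\le\exp\big(-T+F_i(T)+O(T/N)+o(T)\big),
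\]
with an absolute constant in the $O$ term. Suppose first that $T$ lies in none of the intervals $(2a,a+b)$ with label $i$. Stop the construction as soon as $q\ge e^{T/2}$. This takes $O(T)$ steps. Each forced step made has $2a<T$, hence $a+b\le T$, so it contributes $b-a$ to $F_i(T)$. There are $o(T)$ such steps. The stopped cylinders that meet $J$ have total length at most $3e^{-T}$, and the claim follows. If instead $2a<T<a+b$, apply the bound at $2a$ and note that $T-F_i(T)=2a-F_i(2a)$.

The mass distribution principle for $\nu_1\times\cdots\times\nu_d$ gives dimension at least $d-c-O(1/N)$. Let $N\to\infty$.
\end{proof}

\begin{corollary}\label{corcyclic}
Let $(a_n)$ and $(b_n)$ be positive sequences, defined for large $n$, and put $m_n=a_n+b_n$. Suppose that
\[
a_n\ge b_{n-d},\qquad b_{n+1}/b_n\to\lambda>1,\qquad m_{n+k}/b_n\to\omega<2 .
\]
Then there is a nonempty set of dimension at least $d-c(\omega,\lambda)$ whose points satisfy $\omega(\xx)=\omega$ and
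\begin{equation}\label{Lupper}
L(t)\le m_{n+k}+O(1)\qquad(b_n\le t<b_{n+1}).
\end{equation}
\end{corollary}
\begin{proof}
We have $m_{n+1}/m_n\to\lambda$ and $2a_n/m_n\to\eta\in(0,1)$, with $\eta$ as in \eqref{cdef}. So the intervals $[a_n,b_n)$, for large $n$ and with labels $n$ modulo $d$, form a system. The function $F$ is convex on each $[m_n,m_{n+1}]$, so $F(T)/T$ attains its maximum over that interval at an endpoint. By dominated convergence, $F(m_n)/m_n\to c(\omega,\lambda)$. This is therefore the cost.

Let $\xx$ realize the system. Lemma \ref{lemgap}, applied to the gaps with indices $n+1,\ldots,n+k$, gives \eqref{Lupper}. Hence $\omega(\xx)\le\omega$. Now let $t=b_n+C$. For each of the $\ell+1$ indices $j=n+k,\ldots,n+d$, the gap with label $j$ that contains $t$ either corresponds to $[a_j,b_j)$ or has length at most $C$. Thus $L(t)\ge\min(m_{n+k},2t-C)$, and $\omega(\xx)\ge\omega$.
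\end{proof}

\section{Proof of Theorems \ref{thmexp} and \ref{thmdim}}\label{secdim}

The following proposition shows that no chain is cheaper than the best geometric one.

\begin{proposition}\label{propcost}
Suppose that $\omega(\xx)\le\omega<2$. Then $k<d/2$ and $\omega\ge\alpha$, and a chain for $\xx$ is a system of cost at least $d-\delta(\omega)$.
\end{proposition}
\begin{proof}
By \eqref{chain}, the length of $G_{n+k}$ is at least $2b_n-L(b_n)$, which tends to infinity. So the chain is a system. Let $c$ be its cost. A gap $[a,b)$ with $m=a+b$ contributes at least $2b-\max(m,2m-T)$ to $F(T)$. Summing over $G_1,\ldots,G_{N+k}$ gives, uniformly in $N$ and $T\ge0$,
\begin{equation}\label{Flower}
F(T)\ge2B_{N+k}-\sum_{j\le N}\max\big(L(b_j),2L(b_j)-T\big)-O(1).
\end{equation}
Since $L(b_j)\le(\omega+o(1))b_j$, inequality \eqref{key} gives
\begin{equation}\label{cone1}
B_{n+k}+B_{n-\ell}\le\omega B_n+o(B_n).
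\end{equation}
In particular $B_n\le B_{n+1}\le2B_n$ for large $n$. Fix an integer $r\ge0$, and take $N=n+r$ and $T=\omega b_n$ in \eqref{Flower}. We obtain
\begin{equation}\label{cone2}
2B_{n+r+k}-2\omega B_{n+r}+\omega B_n\le(c-r)\,\omega\,(B_n-B_{n-1})+o(B_n).
\end{equation}

Let $\mathcal K\subset\R^\Z$ consist of the sequences $\beta$ with $\beta_0=1$ and $\beta_n\le\beta_{n+1}\le2\beta_n$ that satisfy \eqref{cone1} and \eqref{cone2}, without error terms, for all $n\in\Z$ and $r\ge0$. This set is convex, and compact in the product topology. It is nonempty, since it contains every limit point of $(B_{n+j}/B_n)_j$ as $n\to\infty$. The continuous map $(\beta_n)\mapsto(\beta_{n+1}/\beta_1)$ preserves $\mathcal K$, so by the Schauder--Tychonoff theorem it has a fixed point. This has the form $\beta_n=\lambda^n$ with $\lambda\ge1$.

Now \eqref{cone1} says that $\lambda^k+\lambda^{-\ell}\le\omega<2$. This forces $\lambda>1$, $k<\ell$ and $\omega\ge\alpha$. Next, \eqref{cone2} says that
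\[
c\ge r+\frac{\lambda}{\lambda-1}(1-\eta\lambda^r)=\sum_{j\le r}\big(\min(1,\lambda^j)-\eta\lambda^j\big)\qquad(r\ge0).
\]
Taking the largest $r$ with $\eta\lambda^r<1$ gives $c\ge c(\omega,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmexp} and \ref{thmdim}]
Let $k<d/2$ and $\alpha\le\omega<2$. Proposition \ref{propcost} and Lemma \ref{lemupper} give $\dim\{\omega(\xx)\le\omega\}\le\delta(\omega)$. For admissible $\lambda$, Corollary \ref{corcyclic} applies to $b_n=\lambda^n$ and $a_n=\omega\lambda^{n-k}-\lambda^n$. So $\{\omega(\xx)=\omega\}$ is nonempty and has dimension at least $\delta(\omega)$. Together with Proposition \ref{propcost}, this also proves that $\omega_d(H_k)=\alpha$.

Now let $k$ be arbitrary. Points realizing the empty system have $L(t)=2t+O(1)$. They form a set of dimension $d$ on which $\omega(\xx)=2$ and $C_{\psi_2}>0$.

For $\omega>2$, give each of the labels $1,\ldots,\ell+1$ the intervals $[n!,(\omega-1)n!)$, for large $n$. This system has cost $(\ell+1)(1-2/\omega)$. By Lemma \ref{lemgap}, a point realizing it has $L(n!+C)\ge\omega\,n!$ and $L(t)\le\omega t+O(1)$. So Lemma \ref{lemlower} gives the required lower bound. For the upper bound let $2<\tau<\omega$. If $\omega(\xx)=\omega$, then $L(t)>\tau t$ for infinitely many integers $t$. For each $t$, the points of a unit cube satisfying this inequality are covered by $O(e^{2(\ell+1)t+(k-1)\tau t})$ cubes of side $e^{-\tau t}$. So the dimension is at most $k-1+2(\ell+1)/\tau$. Let $\tau\to\omega$.

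Finally, suppose that $k\ge\ell$ and $C_{\psi_2}(\xx)>1$. Then $L(t)\le2t-\epsilon$ eventually, for some $\epsilon>0$. By \eqref{key},
\[
B_{n+k}+B_{n-k}-2B_n\le-\epsilon n+O(1).
\]
The left side is nonnegative because $(b_n)$ increases. This contradiction shows that $C_{\psi_2}\le1$.
\end{proof}

\section{The differential equation}\label{secode}

Let $f$ be as in Theorem \ref{thmmain}. We use two elementary facts repeatedly. First, a positive concave function $w$ on a half-line is increasing, and it satisfies $w'(t)\lesssim w(t)/t$ and $\int^\infty|w''|<\infty$. Second, if $E\ge0$ and $\int^\infty tE(t)\,dt<\infty$, then
\[
h_E(t)=\int_t^\infty(s-t)E(s)\,ds
\]
is nonnegative, tends to zero, and satisfies $h_E''=E$.

\begin{lemma}\label{lemsuper}
Let $w$ be positive, concave, $C^1$ and piecewise $C^2$ on a half-line. Suppose that for some $C\ge0$,
\[
f(t+\log w+C)\,w\le(1+C/t)\,|w''| .
\]
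Then \eqref{ode} is nonoscillatory.
\end{lemma}
\begin{proof}
Let $E=C|w''|/t$ and $z=e^{C+1}(w-h_E)$. On some half-line $[t_1,\infty)$ we have $e^Cw\le z\le e^{C+1}w$, and therefore
\[
-z''=e^{C+1}(1+C/t)|w''|\ge f(t+\log z)\,z .
\]
Let $y$ be a maximally extended solution of \eqref{ode} with $y(t_1)=z(t_1)$ and $y'(t_1)>z'(t_1)$. As long as $y\ge z$,
\[
(y'z-yz')'\ge yz\big(f(t+\log z)-f(t+\log y)\big)\ge0 ,
\]
so $y/z$ is strictly increasing. Thus $y\ge z$ and $0\le y'\le y'(t_1)$ at all times $t\ge t_1$ where $y$ is defined. Hence $y$ is defined on all of $[t_1,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplinear}]
(i) A positive solution of \eqref{linear} on a half-line can be scaled to be at least $1$. It then satisfies the hypothesis of Lemma \ref{lemsuper} with $C=0$. If $f\le1/(4t^2)$ eventually, such a solution exists by Sturm comparison with $\sqrt t$, so both equations are nonoscillatory.

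It remains to treat the case where $f\gtrsim t^{-2}$ and \eqref{ode} has a positive solution $y$. For large $t$ we have $\log y\le2\log t\le t$, so
\[
y(t)/t\gtrsim y'(t)\ge y'(t)-y'(2t)\ge tf(4t)y(t)\gtrsim y(t)/t .
\]
It follows that $f\lesssim t^{-2}$, and that $y'(2t)\le\theta y'(t)$ for some $\theta<1$. Hence $y\lesssim t^{1-\epsilon}$ for some $\epsilon>0$. Put $E=(f(t)-f(t+2\log t))\,y$. Since $f$ decreases,
\[
\int_T^{2T}tE(t)\,dt\lesssim T^{2-\epsilon}f(T)\log T\lesssim T^{-\epsilon}\log T .
\]
So $z=y-h_E$ is well defined and eventually positive, and $-z''\ge fy\ge fz$. By Sturm comparison, \eqref{linear} is nonoscillatory.

(ii) We construct $f$ together with a solution $y$ of \eqref{ode}. Start with $f=1$ on $(-\infty,0]$ and $y(0)=y'(0)=1$, and write $s(t)=t+\log y(t)$. Suppose that $y,y'>0$ on $[0,t_j]$ and that $f>0$ has been defined up to $s(t_j)$. Put $2p=y'(t_j)/y(t_j)$.

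Let $f$ fall linearly to a small value $\epsilon^2$, over an interval so short that $y'/y$ stays above $p$. The length of this interval can be chosen independently of $\epsilon$, since $0\le f\le1$. Then keep $f$ equal to $\epsilon^2$. On this stretch $y=A\sin(\epsilon(t-\tau))$, and initially $0<t-\tau\le1/p$. Stop at $t_{j+1}=\tau+\pi/(2\epsilon)-1$, where $y'$ is still positive. Along the stretch, $s$ increases by at least
\[
\frac{\pi}{2\epsilon}-1-\frac1p+\log\frac{p\cos\epsilon}{\epsilon},
\]
which exceeds $\pi/(2\epsilon)$ if $\epsilon$ is small enough. Repeating this with $\epsilon=\epsilon_j\to0$ produces $f$ and a positive solution of \eqref{ode} on $[0,\infty)$.

A positive solution of \eqref{linear} on a half-line would be increasing. But a solution of $y''+\epsilon_j^2y=0$ cannot be positive and increasing on an interval longer than $\pi/(2\epsilon_j)$. So \eqref{linear} is oscillatory.
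\end{proof}

\section{Proof of Theorem \ref{thmmain} and Corollary \ref{corJS}}\label{secmain}

Assume that $k<\ell$. For a sequence $(y_n)$ put
\[
Dy_n=\frac\ell d\,y_{n+k}+\frac kd\,y_{n-\ell}-y_n .
\]
Since $\gamma^k=\alpha\ell/d$ and $\gamma^{-\ell}=\alpha k/d$, the sequence $u_n=\gamma^ny_n$ satisfies
\begin{equation}\label{conj}
u_{n+k}+u_{n-\ell}-\alpha u_n=\alpha\gamma^nDy_n .
\end{equation}
The weights $\rho_j=\frac2d\min(1-j/k,\,1+j/\ell)$, for $-\ell<j<k$, are positive and have sum $1$. Computing their second differences shows that
\begin{equation}\label{smooth}
Dy_n=\frac{k\ell}2(w_{n+1}-2w_n+w_{n-1}),\qquad\text{where }w_n=\sum_j\rho_jy_{n+j}.
\end{equation}

\subsection{Proof of (i)}
Suppose that $C_\psi(\xx)>0$ for some $\xx$. We show that \eqref{ode} is nonoscillatory. The function $\Psi(t)=(\alpha-\kappa f(\log t))t$ is eventually increasing, so $L\le\Psi+O(1)$ by \eqref{dictionary}. Take a chain for $\xx$. Since $f$ decreases and $b_j\le B_n$ for $j\le n$, inequality \eqref{key} gives
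\[
B_{n+k}+B_{n-\ell}\le\big(\alpha-\kappa f(\log B_n)\big)B_n+O(n).
\]
Put $u_n=B_n-Kn$. Then $u_n/B_n\to1$, because $b_n\to\infty$. Since $\alpha<2$, a sufficiently large constant $K$ absorbs the error term. So for large $n$,
\[
u_{n+k}+u_{n-\ell}\le\big(\alpha-\kappa f(\log u_n+1)\big)u_n .
\]
By \eqref{conj}, the eventually positive sequence $y_n=\gamma^{-n}u_n$ satisfies
\begin{equation}\label{discrete}
Dy_n\le-\tfrac12k\ell\mu^2f(\mu n+\log y_n+1)\,y_n .
\end{equation}
From here on we use only \eqref{discrete}. If $g=\gcd(k,\ell)$, this inequality keeps its form when $(y_n,k,\ell,d,\mu)$ is replaced by $(y_{gn},k/g,\ell/g,d/g,g\mu)$. So we may assume that $g=1$.

Redefine $y_n=0$ for all integers $n$ below some large index. By \eqref{smooth}, the sequence $(w_n)$ is eventually positive and concave. Hence $0\le y_n\le w_n/\rho_0\lesssim n$ for large $n$, and
\[
|w_{n+j}-w_n|\lesssim|j|\,w_n/n\qquad(j\in\Z,\ n\text{ large}).
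\]
For $j\ge-n/2$ this follows from concavity, and for $j<-n/2$ from $0\le w_{n+j}\lesssim w_n$.

The Laurent polynomial $R(\zeta)=\sum\rho_j\zeta^j$ has no zero on the unit circle. Indeed, by \eqref{smooth} such a zero would satisfy $\ell\zeta^k+k\zeta^{-\ell}=d$. This forces $\zeta^k=\zeta^\ell=1$, so $\zeta=1$, whereas $R(1)=1$. Thus $1/R=\sum\tilde\rho_j\zeta^j$ near the circle, with exponentially decaying coefficients of sum $1$. It follows that
\[
y_n=\sum_j\tilde\rho_jw_{n+j}=(1+O(1/n))\,w_n .
\]

Take the piecewise linear function with value $w_n$ at $\mu n$, and let $w(t)$ be its average over $[t-\mu/2,t+\mu/2]$. This function is $C^1$. For large $n$ and $|t-\mu n|<\mu/2$, we have $w(t)=(1+O(1/t))y_n$ and
\[
-w''(t)=\frac{2w_n-w_{n+1}-w_{n-1}}{\mu^2}\ge f(\mu n+\log y_n+1)\,y_n .
\]
So Lemma \ref{lemsuper} applies to $w$ with a large constant $C$. \qed

\subsection{Proof of (ii)}
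Let $y$ be a positive solution of \eqref{ode} on a half-line. By concavity there is $C$ such that $(1+C/\xi)y(\xi)\ge y(t)$ whenever $t$ is large and $|\xi-t|\le d\mu$. Put
\[
E=C|y''|/t+t^{-3},\qquad M=e^{d\mu+1},\qquad z=M(y-h_E).
\]
For large $t$ and $|\xi-t|\le d\mu$ we have $\xi+\log y(\xi)\le t+\log z(t)$. Therefore
\begin{align*}
-z''(\xi)&=M(1+C/\xi)f(\xi+\log y(\xi))\,y(\xi)+M\xi^{-3}\\
&\ge f(t+\log z(t))\,z(t)+M\xi^{-3}.
\end{align*}
Let $z_n=z(\mu n)$ and $b_n=\gamma^nz_n$. By Taylor's theorem, $\alpha Dz_n=\kappa z''(\xi)$ for some $\xi$ with $|\xi-\mu n|\le d\mu$. So \eqref{conj} gives
\[
\Psi(b_n)-b_{n+k}-b_{n-\ell}
=\kappa\gamma^n\big(-z''(\xi)-f(\mu n+\log z_n)z_n\big)\gtrsim\gamma^nn^{-3}\to\infty .
\]
Also $b_{n+1}/b_n\to\gamma$. Apply Corollary \ref{corcyclic} with $a_n=b_{n-d}$. By \eqref{Lupper} and \eqref{dictionary}, we obtain a nonempty set of dimension at least $\delta(\alpha)$ on which $C_\psi=\infty$. Conversely, $C_\psi(\xx)>0$ implies $\omega(\xx)\le\alpha$, so Theorem \ref{thmdim} gives the matching upper bound. \qed

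\subsection{Proof of Corollary \ref{corJS}}
If $q^2\psi(q)$ is bounded, then $S$ contains the points realizing the empty system, so $\dim S=d$. Otherwise $q^2\psi(q)\to\infty$, since Hardy $L$-functions are eventually monotonic \cite{Hardy}. Part (i) then follows from Theorems \ref{thmexp} and \ref{thmmain}. The case $\omega=\alpha$ of (ii) follows from Theorems \ref{thmdim} and \ref{thmmain}(ii), comparing with $f=0$ if $\psi\le\psi_\alpha$.

Let $\alpha<\omega\le2$. Then
\[
\{\omega(\xx)<\omega\}\subset S\subset\{\omega(\xx)\le\omega\}.
\]
By Theorem \ref{thmdim} and the continuity of \eqref{cdef}, we have $\dim S\ge d-c(\omega,\lambda)$ whenever $\lambda^k+\lambda^{-\ell}<\omega$. For $\omega<2$ such $\lambda$ are dense among the admissible numbers, so $\dim S=\delta(\omega)$.

For $\omega=2$, every $\lambda>1$ close to $1$ is allowed, and
\[
c(2,\lambda)=\lambda\frac{\lambda^k-1}{\lambda-1}+\sum_{j=1}^k\big(1-(2-\lambda^k)\lambda^j\big)_+\longrightarrow k\qquad(\lambda\downarrow1).
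\]
Conversely, if $\xx\in S$ then $2t-L(t)\to\infty$, so a chain for $\xx$ is a system. Inequality \eqref{Flower}, which used only \eqref{chain}, gives
\[
F(2b_n)\ge2B_{n+k}-2B_n-O(1)\ge2kb_n-O(1).
\]
So the cost is at least $k$, and Lemma \ref{lemupper} gives $\dim S\le d-k$. \qed

\section{Proof of Theorem \ref{thmwild}}\label{secwild}

Assume that $k<\ell$, and let $g=\gcd(k,\ell)$. Both parts of the theorem rest on a rigidity lemma. A similar statement for $k=1$ appears in \cite[\S6.1]{FS}.

\begin{lemma}\label{lemrigid}
Let $(\hat b_n)$ be nonnegative, increasing and unbounded. If its partial sums satisfy $\hat B_{n+k}+\hat B_{n-\ell}\le(\alpha+o(1))\hat B_n$, then $\hat b_{n+g}/\hat b_n\to\gamma^g$.
\end{lemma}
\begin{proof}
The ratios $\hat B_{n+1}/\hat B_n$ eventually lie in $[1,2]$. Let $(\gamma^jy_j)_{j\in\Z}$ be any limit point of $(\hat B_{n+j}/\hat B_n)_j$. Then $y>0$ and $Dy\le0$. By concavity $D\sqrt y\le0$, with equality at $j$ only if $y_{j+k}=y_{j-\ell}=y_j$. Apply \eqref{smooth} to $\sqrt y$. The resulting sequence $w$ is positive and concave on all of $\Z$, hence constant. So equality holds everywhere, and $y$ has period $g$.

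Thus $\hat B_{n+g}/\hat B_n\to\gamma^g$, and so $\hat b_{n+g}-\gamma^g\hat b_n=o(\hat B_n)$. Finally, $g\hat b_n\ge\hat B_n-\hat B_{n-g}\gtrsim\hat B_n$.
\end{proof}

\subsection{Proof of (i)}
Here $\Psi(t)=\alpha\hat t$, where $\hat t$ is the largest integer power of $\gamma$ not exceeding $t$. Corollary \ref{corcyclic}, with $b_n=\gamma^n$ and $a_n=b_{n-d}$, gives points with $C_{\psi_*}>0$.

Suppose that $C_{\psi_*}(\xx)>1$, and take a chain for $\xx$. Since $\hat b_n\le b_n$, inequality \eqref{key} gives
\[
\hat B_{n+k}+\hat B_{n-\ell}-\alpha\hat B_n\le-\epsilon n+O(1)
\]
for some $\epsilon>0$. The ratios $\hat b_{n+g}/\hat b_n$ are powers of $\gamma$, so by Lemma \ref{lemrigid} they eventually equal $\gamma^g$. Hence $\hat b_{n+k}+\hat b_{n-\ell}=\alpha\hat b_n$ for large $n$. The left side above is then eventually constant, a contradiction. \qed

\subsection{Proof of (ii)}
Now $k=1$, so $\gamma^d=d-1$ and $\alpha\gamma^{d-1}=d$. The trees on $\N$ with no infinite branch do not form a Borel set \cite[Theorem 27.1]{Kechris}. We construct a continuous map $\TT\mapsto\psi_\TT$ from nonempty trees to decreasing functions, such that $\psi_\TT$ is Dirichlet exactly when $\TT$ has no infinite branch.

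Number the finite sequences of natural numbers by $0,1,2,\ldots$ so that $0$ is the empty sequence and the parent $\pi(j)$ of each $j\ge1$ is less than $j$. Let $|j|\le j$ be the length of the sequence numbered $j$. Fix an integer $M\ge2d$ with $M/(M-1)<\sqrt\gamma$, and put
\[
\epsilon_j=M^{-j},\qquad n_j=j^{d+2},\qquad v_0=1,\qquad v_j=v_{\pi(j)}+\epsilon_j .
\]
The numbers $v_i$ are distinct and lie in $[1,\sqrt\gamma)$, and $v_i\in\epsilon_j\Z$ for $i\le j$.

A \emph{mark} of $\TT$ is a number $v_i\gamma^n$ with $i\in\TT$ and $n>n_i$ an integer. Its \emph{value} is
\[
\alpha v_i\gamma^n+|i|+
\begin{cases}\epsilon_j\gamma^{n+1}&\text{if $n=n_j$ and $i=\pi(j)$ for some $j\ge1$},\\0&\text{otherwise.}\end{cases}
\]
Let $\Psi(t)$ be the largest value of a mark not exceeding $t$, or $0$ if there is none, and put $\psi_\TT(q)=e^{-\Psi(\log q)}$. This function is decreasing. Each of its values depends on finitely many nodes, so $\TT\mapsto\psi_\TT$ is continuous.

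Let $j$ be large and $n_j<n\le n_{j+1}$. A mark $v_i\gamma^n$ is then at least $\epsilon_j\gamma^n$ below the next mark, and its value exceeds $\alpha v_i\gamma^n$ by at most $j+\epsilon_{j+1}\gamma^{n+1}<\epsilon_j\gamma^n$. So at every large mark $t$, the number $\Psi(t)$ is the value of $t$, and it equals $(\alpha+o(1))t$.

Suppose that $\TT$ has an infinite branch $0=j_0<j_1<\cdots$. Put $b_n=v_{j_r}\gamma^n$ for $n_{j_r}<n\le n_{j_{r+1}}$. Since $b_n/\gamma^n$ increases, in this range we have
\[
b_{n+1}+b_{n+1-d}\le\alpha b_n+(b_{n+1}-\gamma b_n)\le\Psi(b_n)-r .
\]
By Corollary \ref{corcyclic} with $a_n=b_{n-d}$, the function $\psi_\TT$ is not Dirichlet.

Conversely, suppose that $C_{\psi_\TT}(\xx)=\infty$. We find an infinite branch in four steps, in which all indices are assumed large.

\emph{Step 1: the coordinates take turns.}
Let $G_n=[a_n,b_n)$ be a chain for $\xx$, and let $\hat b_n$ be the largest mark not exceeding $b_n$ (or $0$ if there is none). By \eqref{chain},
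\[
a_{n+1}+\hat b_{n+1}\le\Psi(\hat b_n)-\sigma_n,\qquad\text{where }\sigma_n\to\infty .
\]
By \eqref{key} and Lemma \ref{lemrigid}, $\hat b_{n+1}/\hat b_n\to\gamma$. So after shifting the index we may write $\hat b_n=\theta_n\gamma^n$, where $\theta_n=v_{i_n}$, $i_n\in\TT$ and $n_{i_n}<n$. Moreover
\[
a_{n+1}\le(\gamma^{1-d}+o(1))\hat b_n<\hat b_{n+2-d}.
\]
Hence the points just to the left of $\hat b_{n+1-d}$ lie in the $d$ gaps $G_{n+1-d},\ldots,G_n$. They cannot also lie in $G_{n+1}$, so $a_{n+1}\ge\hat b_{n+1-d}$. Thus
\[
\hat b_{n+1}+\hat b_{n+1-d}\le\Psi(\hat b_n)-\sigma_n .
\]
Put $P_n=\sum_{s=1}^{d-1}(\theta_n-\theta_{n-s})$. Multiplying the last inequality by $\gamma^{d-1-n}$ gives, for $n_j\le n<n_{j+1}$,
\begin{equation}\label{P1}
P_{n+1}-P_n\le(d-1)\epsilon_j\chi_n+\gamma^{d-1-n}(|i_n|-\sigma_n).
\end{equation}
Here $\chi_n=1$ if $n=n_j$ and $i_n=\pi(j)$, and $\chi_n=0$ otherwise. The left side belongs to $\epsilon_j\Z$, and the last term is less than $\epsilon_j$. Therefore
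\begin{equation}\label{P2}
P_{n+1}-P_n\le(d-1)\epsilon_j\chi_n .
\end{equation}

\emph{Step 2: $P_n\ge0$.}
We have $P_n=W_n-W_{n-1}$, where $W_n=\sum_{s=0}^{d-2}(d-1-s)\theta_{n-s}$ is bounded. Suppose that $P_n<0$ with $n_j<n\le n_{j+1}$. Then $P_n\le-\epsilon_j$. By \eqref{P2}, all later terms are at most $-\epsilon_j+(d-1)\sum_{i>j}\epsilon_i\le-\epsilon_j/2$. This contradicts the boundedness of $W$.

\emph{Step 3: $\theta_n$ becomes constant before each $n_{j+1}$.}
For $n_j<n<n_{j+1}$, the vector $(\theta_{n-d+1},\ldots,\theta_n)$ takes at most $(j+1)^d$ values. So it takes the same value at two indices $n'<n''$ in this range. Then $W_{n'}=W_{n''}$, and Step 2 gives $P_n=0$ for $n'<n\le n''$. The periodic extension of $(\theta_n)_{n'<n\le n''}$ thus has every term equal to the mean of the preceding $d-1$ terms. Considering a maximal term shows that it is constant.

By \eqref{P2} and Step 2, $P_n$ remains zero up to $n=n_{j+1}$. So $\theta_n$ is constant on $[n_{j+1}-d,n_{j+1}]$. Write $u_j=i_{n_j}$. Then \eqref{P1} at $n=n_{j+1}-1$ gives $|u_{j+1}|\ge\sigma_n$, so $|u_j|\to\infty$.

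\emph{Step 4: $u_{j+1}$ is $u_j$ or a child of $u_j$.}
By Step 3, $P_{n_j}=0$. If $u_j\ne\pi(j)$, then $P_n$ stays zero up to $n_{j+1}$, and $u_{j+1}=u_j$. If $u_j=\pi(j)$, then $0\le P_n\le(d-1)\epsilon_j$ for $n_j<n\le n_{j+1}$. In this range, $\theta_n$ therefore exceeds the mean of its $d-1$ predecessors by an amount in $[0,\epsilon_j]$. The only numbers $v_i$ with $i\le j$ in $[v_{u_j},v_{u_j}+2\epsilon_j]$ are $v_{u_j}$ and $v_j=v_{u_j}+\epsilon_j$. By induction, $i_n\in\{u_j,j\}$ throughout the range.

Since $|u_j|\to\infty$, the nodes $u_j$ determine an infinite branch of $\TT$. \qed

\section{Open questions}\label{secopen}

The second half of the Jarn\'ik--Schmidt question in \cite{FS}, on intersections with fractals, is not addressed here. Our results also suggest the following.

\begin{question}
What is the packing dimension of $\{\xx:\omega(\xx)=\omega\}$ for $\alpha\le\omega<2$?
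\end{question}

\begin{question}
Does Theorem \ref{thmwild}(ii) hold for $H_k$ when $1<k<d/2$?
\end{question}

\begin{question}
What is the exponent of irrationality of $\prod_kH_k^{s_k}$, for given weights $s_k\ge0$?
\end{question}

\end{document}
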